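\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[totalwidth=14cm,totalheight=24cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\DD{\mathbb{D}}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\PSL{\mathrm{PSL}}\def\SL{\mathrm{SL}}\def\Aut{\mathrm{Aut}}
\def\tr{\mathrm{Tr}}\def\Eu{\mathrm{eu}}\def\rad{\mathrm{rad}}\def\id{\mathrm{id}}
\def\Av{\mathop{\mathrm{Av}}\nolimits}
\def\Ocal{\mathcal{O}}\def\Acal{\mathcal{A}}\def\Bcal{\mathcal{B}}
\def\Ccal{\mathcal{C}}\def\Dcal{\mathcal{D}}\def\Vcal{\mathcal{V}}
\def\e{\varepsilon}

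\begin{document}

\title[The trace inequality and modular embeddings]{Semi-arithmetic Fuchsian groups with contracted Galois conjugates and no modular embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmutz Schaller and Wolfart proved that, if a Fuchsian lattice has a modular embedding, then every non-trivial Galois conjugation strictly decreases all its hyperbolic traces. We show that the converse is false. There are explicit counterexamples over $\QQ(\sqrt2)$, with and without cusps, and infinitely many incommensurable ones in genus $4$. For cocompact lattices we then give a necessary and sufficient condition: each unbounded conjugate must have Lyapunov exponent equal to the absolute value of its normalized Euler number.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.2cm}

\section{Introduction}

A lattice $\Gamma\subset\PSL_2(\RR)$ with totally real traces comes with finitely many other representations in $\PSL_2(\RR)$ or $\mathrm{PSU}_2$, its Galois conjugates. A modular embedding is a choice of equivariant holomorphic or antiholomorphic map $\HH\to\HH$ for each unbounded conjugate. If the traces are integral, it realizes a finite cover of $\Gamma\backslash\HH$ as a Kobayashi geodesic in a Hilbert or quaternionic modular variety. We study whether the existence of such maps can be recognized from the size of the conjugates.

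\subsection{Modular embeddings}

\subsubsection{Semi-arithmetic groups}
Following Schmutz Schaller-Wolfart \cite{SW}, the lattice $\Gamma$ is \emph{semi-arithmetic} if its traces are algebraic integers and its invariant trace field $K=\QQ(\tr(\gamma^2)\,|\,\gamma\in\Gamma)$ is totally real. By Takeuchi \cite{Ta}, it is arithmetic exactly when, in addition, its conjugates by all embeddings $\sigma\neq\id$ of $K$ are bounded. So arithmeticity is decided by inequalities on conjugate traces.

\subsubsection{Known examples}
Modular embeddings exist for arithmetic groups, for triangle groups (Cohen-Wolfart \cite{CW}, see also McMullen \cite{Mc}) and for lattice Veech groups (M\"oller \cite{Mo}). Stover \cite{St} found further cocompact examples inside complex hyperbolic lattices. Semi-arithmetic groups are much more plentiful, being dense in Teichm\"uller space (Cosac-D\'oria \cite{CD}). Groups without a modular embedding appear in \cite{SW}, in Ricker \cite{Ri} and in Baldi-Lam \cite{BL}.

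\subsubsection{The trace inequality}
Using the Schwarz lemma, it is shown in \cite{SW} that a group with a modular embedding satisfies
\begin{equation}\tag{T}\label{T}
|\sigma(\tr(\gamma^2))|<\tr(\gamma^2)\qquad\text{for all hyperbolic $\gamma\in\Gamma$ and all $\id\neq\sigma:K\to\RR$.}
\end{equation}
For Veech groups, this reflects the bi-Perron property of pseudo-Anosov dilatations. In view of Takeuchi's theorem, one is led to the following.

\begin{problem}[Converse of the trace inequality]\label{pb}
Does every semi-arithmetic lattice satisfying \eqref{T} have a modular embedding?
\end{problem}

To our knowledge this was undecided. The difficulty is that \eqref{T} consists of infinitely many inequalities, and we know of no earlier way to verify them all except by producing a modular embedding.

\subsection{Invariants of Galois conjugates}

\subsubsection{Lipschitz constants}
Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} replace holomorphic maps by Lipschitz maps. They prove that there are finitely many semi-arithmetic groups with bounded area, bounded Lipschitz constant and a bounded number of unbounded conjugates.

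\subsubsection{Euler number and Lyapunov exponent}
A representation $\rho$ in $\PSL_2(\RR)$ of the fundamental group of a closed hyperbolic surface $X$ has an Euler number $\Eu(\rho)$ and a Lyapunov exponent $\lambda(\rho)$. If it has an equivariant holomorphic map, then $\lambda(\rho)=|\Eu(\rho)/\chi(X)|$ by the Kontsevich-Forni formula (see Bouw-M\"oller \cite{BM}). For general flat bundles, Eskin-Kontsevich-M\"oller-Zorich \cite{EKMZ} and Daniel-Deroin \cite{DD} compare $\lambda$ with degrees of holomorphic subbundles. For Fuchsian $\rho$, Thurston proved that $\lambda(\rho)\geq1$, with equality only if $\rho$ uniformizes $X$ (see Bonahon \cite{Bo}).

\subsubsection{Content of the paper}
We answer Problem \ref{pb} in the negative and, in the cocompact case, find the correct criterion. The results are as follows.
\begin{itemize}
\item[(1)] For the rotation group of a Coxeter polygon with at least four sides, \eqref{T} only needs to be checked on products of two reflections in the sides (Theorem \ref{thm:test}).
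\item[(2)] For $n=4$ and for all $6\leq n\leq\infty$, there is an explicit semi-arithmetic group of signature $(2,2,2,n)$ that satisfies \eqref{T} and has no modular embedding (Theorem \ref{thm:explicit}).
\item[(3)] The single signature $(2,2,2,5)$ contains infinitely many commensurability classes of such groups (Theorem \ref{thm:infinite}).
\item[(4)] Every non-elementary $\rho$ satisfies $\lambda(\rho)\geq|\Eu(\rho)/\chi(X)|$, with equality if and only if it has an equivariant holomorphic or antiholomorphic map (Theorem \ref{thm:lyap}). This characterizes the cocompact groups with a modular embedding (Corollary \ref{cor:criterion}).
\end{itemize}

\begin{remark}
Several ingredients are borrowed. Quadrilaterals with three right angles were already used in \cite{SW} to construct semi-arithmetic groups. The induction in (1) is the classical proof of positivity of roots \cite[\S5.4]{Hu}. The idea that decreasing a Gram matrix contracts a reflection group is due, in the right-angled case, to Danciger-Gu\'eritaud-Kassel \cite{DGK}. In (3) we adapt Robinson's method \cite{Ro}, whose general form over number fields is in Rumely \cite{Ru}. In (4) we use a classical embedding of the hyperbolic plane in a Hilbert space (see Faraut-Harzallah \cite{FH}).
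\end{remark}

The simplest cases of (2) and (3) read as follows; they are deduced in Section \ref{sec:genus}.

\begin{corollary}[Counterexamples in low genus]\label{cor:intro}
Among the semi-arithmetic lattices that satisfy \eqref{T} and have no modular embedding there are:
\begin{itemize}
\item[(a)] a closed surface group of genus $2$ with invariant trace field $\QQ(\sqrt2)$;
\item[(b)] a non-cocompact lattice contained in $\PSL_2(\ZZ[\sqrt2])$, which is therefore not commensurable with any Veech group;
\item[(c)] infinitely many pairwise incommensurable closed surface groups of genus $4$.
\end{itemize}
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:conj} defines modular embeddings and gives an obstruction to their existence. Section \ref{sec:reflection} proves the finite test for \eqref{T}. Section \ref{sec:examples} combines the two to construct the counterexamples. Section \ref{sec:lyap} proves the criterion and does not depend on Sections \ref{sec:reflection} and \ref{sec:examples}.

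\subsection{Notation}
The half-plane $\HH$ and the disk $\DD$ carry their metrics of curvature $-1$, with distance $d$. For $\gamma\in\PSL_2(\RR)$, the numbers $\tr(\gamma)^2$ and $\tr(\gamma^2)=\tr(\gamma)^2-2$ are computed with either lift of $\gamma$ to $\SL_2(\RR)$. If $\gamma$ is hyperbolic with translation length $\ell(\gamma)$, then $\tr(\gamma^2)=2\cosh\ell(\gamma)$. We write $\rad$ for the spectral radius and $\Av_Y$ for the average over $Y$.

\subsubsection{Convention}
Commensurability is understood up to conjugation. A real matrix with negative determinant acts on $\HH$ as an antiholomorphic isometry. A subgroup of $\PSL_2(\RR)$ is \emph{non-elementary} if it has no finite orbit in $\HH\cup\partial\HH$.

\section{Galois conjugates and modular embeddings}\label{sec:conj}

\subsection{Split embeddings}
Let $\Gamma$ be a semi-arithmetic lattice. We use the following standard facts \cite[Chapter 3]{MR}. The subgroup $\Gamma^{(2)}$ generated by squares has finite index. Its lifts to $\SL_2(\RR)$ span a quaternion algebra $A$ over $K$. Both $K$ and $A$ are commensurability invariants.

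Call $\sigma:K\to\RR$ \emph{split} if $A\otimes_\sigma\RR\cong M_2(\RR)$. A split $\sigma$ gives a representation $\rho_\sigma:\Gamma^{(2)}\to\PSL_2(\RR)$. Its restriction to any finite index subgroup is Zariski-dense, and so non-elementary.

\begin{definition}
The group $\Gamma$ \emph{has a modular embedding} if, for every split $\sigma$, some holomorphic or antiholomorphic map $\HH\to\HH$ is $\rho_\sigma$-equivariant under a finite index subgroup of $\Gamma^{(2)}$.
\end{definition}

This requires less than the definition in \cite{SW}, so our non-existence results hold for that definition too.

Having a modular embedding is a commensurability invariant. So is \eqref{T}. Indeed, \eqref{T} says that the roots of $x^2-\sigma(\tr(\gamma^2))x+1$ have modulus less than $e^{\ell(\gamma)}$, and this is unaffected by replacing $\gamma$ with a power.

\subsection{An obstruction}

\begin{lemma}[Orientation obstruction]\label{lemma:obstruction}
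If $\sigma(\tr(\gamma)^2)<0$ for some $\gamma\in\Gamma$ and some $\sigma:K\to\RR$, then $\Gamma$ has no modular embedding.
\end{lemma}
\begin{proof}
The element $1+\gamma^2=\tr(\gamma)\gamma$ lies in $A$ and has reduced norm $\tr(\gamma)^2$. Its image $g$ in $A\otimes_\sigma\RR$ has negative norm. Hence $\sigma$ is split and $g$ acts antiholomorphically on $\HH$. Moreover $g\rho_\sigma(\delta)g^{-1}=\rho_\sigma(\gamma\delta\gamma^{-1})$ for all $\delta\in\Gamma^{(2)}$.

Suppose that a holomorphic or antiholomorphic map $f$ is equivariant under a finite index subgroup $\Gamma_0$. We may take $\Gamma_0$ torsion-free and normal in $\Gamma$. Then $h=g^{-1}\circ f\circ\gamma$ is also $\Gamma_0$-equivariant. After possibly exchanging them, $f$ is holomorphic and $h$ is antiholomorphic. The function
\[
\psi=2\log\cosh\frac{d(f,h)}{2}=\log\frac{|f-\overline h|^2}{4\,\mathrm{Im}(f)\,\mathrm{Im}(h)}
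\]
descends to $\Gamma_0\backslash\HH$. As $f-\overline h$ is holomorphic and nowhere zero, the Euclidean Laplacian of $\psi$ is
\[
\frac{|f'|^2}{\mathrm{Im}(f)^2}+\frac{|(\overline h)'|^2}{\mathrm{Im}(h)^2}\geq0.
\]
By the Schwarz lemma $\psi$ is Lipschitz for the hyperbolic metric. So it is $O(\log\log(1/|t|))$ in a local coordinate $t$ at a cusp. Thus $\psi$ extends subharmonically to the compactification of $\Gamma_0\backslash\HH$, and is constant. It follows that $f$ is constant, which is impossible because $\rho_\sigma(\Gamma_0)$ is non-elementary.
\end{proof}

\section{Reflection groups and the trace inequality}\label{sec:reflection}

Let $P\subset\HH$ be a Coxeter polygon of finite area with $p\geq4$ sides. Let $r_1,\dots,r_p$ be the reflections in the sides, $W$ the group they generate and $\Gamma\subset W$ the orientation-preserving subgroup. We write $|w|$ for the word length in $W$.

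If the sides $i,j$ meet with angle $\pi/m_{ij}$, where $2\leq m_{ij}\leq\infty$, put $c_{ij}=2\cos(\pi/m_{ij})$. Non-adjacent sides lie on lines at positive distance $d_{ij}$. For them put $m_{ij}=\infty$ and $c_{ij}=2\cosh d_{ij}$. In all cases $c_{ij}^2=\tr(r_ir_j)^2$.

\subsection{Linear representations}
Let $\Bcal$ be the affine space of real symmetric arrays $b=(b_{ij})_{i\neq j}$ that agree with $c$ on adjacent pairs. Every $b\in\Bcal$ defines a representation $M^b$ of $W$ on $\RR^p$ by
\[
M^b(r_i)e_i=-e_i,\qquad M^b(r_i)e_j=e_j+b_{ij}e_i\quad(j\neq i)
\]
(see \cite[\S5.3]{Hu} and \cite{Vi}). Sending $e_i$ to the outer unit normal of the $i$-th side maps $M^c$ onto the standard representation of $W$ on $\RR^{2,1}$, and $W$ acts trivially on the kernel. So for $\gamma\in\Gamma$
\begin{equation}\label{eq:char}
\det(x-M^c(\gamma))=(x-1)^{p-2}\big(x^2-\tr(\gamma^2)x+1\big).
\end{equation}

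Define polynomials $S_k\in\ZZ[x]$ by $S_k(q+q^{-1})=q^{k-1}+q^{k-3}+\dots+q^{1-k}$.

\begin{lemma}[Positivity]\label{lemma:positive}
For every $w\in W$, each entry of $M^b(w)$, as a function of $b\in\Bcal$, is up to an overall sign a finite sum of products of factors $S_k(b_{ij})$ with $1\leq k\leq m_{ij}$.
\end{lemma}
\begin{proof}
Since $M^b(w)e_i=-M^b(wr_i)e_i$, it suffices to show that the coordinates of $M^b(w)e_i$ are such sums, with sign $+$, whenever $|wr_i|>|w|$. We use induction on $|w|$, the case $w=1$ being clear.

Choose $j$ with $|wr_j|<|w|$. Write $w=w't$, where $w'$ is the shortest element of $w\langle r_i,r_j\rangle$. Then $|w'r_i|$ and $|w'r_j|$ exceed $|w'|$. Also $t$ is an alternating word ending in $r_j$, of length $k$ with $1\leq k<m_{ij}$. A direct computation gives
\[
M^b(t)e_i=S_{k'}(b_{ij})e_i+S_{k''}(b_{ij})e_j,\qquad\{k',k''\}=\{k,k+1\}.
\]
Now apply $M^b(w')$ and use the inductive hypothesis.
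\end{proof}

\begin{lemma}[Dihedral estimates]\label{lemma:dihedral}
The polynomials $S_k$ satisfy the following.
\begin{itemize}
\item[(a)] If $q'\in\CC$ and $1\leq|q'|\leq q$, then $|S_k(q'+1/q')|\leq S_k(q+1/q)$.
\item[(b)] If $0<j<m$ and $1\leq k\leq m$, then $|S_k(2\cos(j\pi/m))|\leq S_k(2\cos(\pi/m))$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the triangle inequality, since $q^l+q^{-l}$ is non-decreasing for $q\geq1$.

In (b) both sides vanish for $k=m$. Otherwise, by the symmetries $j\mapsto m-j$ and $k\mapsto m-k$, we may assume $j,k\leq m/2$. The function $S_k(2\cos\theta)=\sin(k\theta)/\sin\theta$ is positive and non-increasing on $(0,\pi/2k]$. On $[\pi/2k,\pi/2]$ its modulus is at most $1/\sin(\pi/2k)$, which is its value at $\pi/2k$. Since $\pi/m\leq\pi/2k$, the claim follows.
\end{proof}

\subsection{A finite test}

\begin{theorem}[Finite test for the trace inequality]\label{thm:test}
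Assume that $\Gamma$ is semi-arithmetic and let $\sigma:K\to\RR$ be an embedding such that
\[
|\sigma(c_{ij}^2-2)|<c_{ij}^2-2\qquad\text{for all non-adjacent sides $i,j$.}
\]
Then $|\sigma(\tr(\gamma^2))|<\tr(\gamma^2)$ for every hyperbolic $\gamma\in\Gamma$.
\end{theorem}
\begin{proof}
Extend $\sigma$ to an embedding $\overline\QQ\to\CC$. Fix $\gamma$ and put $\ell=\ell(\gamma)$. By \eqref{eq:char}, we must show that $\rad(\sigma M^c(\gamma))<e^\ell$.

For non-adjacent $i,j$ write $\sigma(c_{ij})=q_{ij}+1/q_{ij}$ with $|q_{ij}|\geq1$. The number $q_{ij}^2+q_{ij}^{-2}$ is real and has modulus less than $2\cosh(2d_{ij})$. Hence $|q_{ij}|<e^{d_{ij}}$, and the box
\[
\Bcal_0=\big\{b\in\Bcal\ \big|\ |q_{ij}|+|q_{ij}|^{-1}\leq b_{ij}\leq c_{ij}\ \text{for all non-adjacent $i,j$}\big\}
\]
has non-empty interior in $\Bcal$.

For $b\in\Bcal_0$, all $i\neq j$ and $1\leq k\leq m_{ij}$, Lemma \ref{lemma:dihedral} gives
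\[
|S_k(\sigma c_{ij})|\leq S_k(b_{ij})\leq S_k(c_{ij}).
\]
By Lemma \ref{lemma:positive}, the moduli of corresponding entries of $\sigma M^c(w)$, $M^b(w)$ and $M^c(w)$ are in the same order, for every $w\in W$. Taking $w=\gamma^n$ and letting $n\to\infty$, we get
\[
\rad(\sigma M^c(\gamma))\leq\rad(M^b(\gamma))\leq e^\ell\qquad\text{for all $b\in\Bcal_0$.}
\]

Suppose that the left-hand side equals $e^\ell$. Then for all $b\in\Bcal_0$ the real matrix $M^b(\gamma)$ has eigenvalues $z$ and $\overline z$ with $z\overline z=e^{2\ell}$. So the polynomial
\[
b\mapsto\det\big(M^b(\gamma)\otimes M^b(\gamma)-e^{2\ell}\big)
\]
vanishes on $\Bcal_0$, and hence on $\Bcal$. Evaluate it at the array of another polygon $P'$ with the same angles. By \eqref{eq:char}, the translation length of $\gamma$ for $P'$ is $\ell$ or $2\ell$. By continuity, it equals $\ell$ for all $P'$ near $P$.

Choose a torsion-free finite index subgroup $\Gamma_0\subset\Gamma$ that is normal in $W$. The polygons with the angles of $P$ form the fixed locus of $W/\Gamma_0$ in the Teichm\"uller space of $\Gamma_0\backslash\HH$. This locus has dimension $p-3\geq1$ and is totally geodesic for the Weil-Petersson metric. By Wolpert \cite{Wo}, the length of any closed geodesic is strictly convex along Weil-Petersson geodesics. Applying this to a power of $\gamma$ in $\Gamma_0$ gives a contradiction.
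\end{proof}

\section{Quadrilateral groups without a modular embedding}\label{sec:examples}

\subsection{Lambert quadrilaterals}
Let $3\leq n\leq\infty$. Consider a quadrilateral with sides $1,2,3,4$ in cyclic order, angle $\pi/n$ between the sides $2$ and $3$, and three right angles. Put $u=4\sinh^2d_{13}$ and $v=4\sinh^2d_{24}$. By hyperbolic trigonometry, such quadrilaterals correspond exactly to the pairs $u,v>0$ with
\[
uv=16\cos^2(\pi/n).
\]
Denote the rotation group by $\Gamma_n(u,v)$. It has genus $0$ and signature $(2,2,2,n)$.

\begin{proposition}[Arithmetic of Lambert groups]\label{prop:lambert}
Let $u,v$ be totally real algebraic integers. Then $\Gamma_n(u,v)$ is semi-arithmetic with $K=\QQ(u,v)$. Moreover:
\begin{itemize}
\item[(a)] it satisfies \eqref{T} if and only if $-4-u<\sigma(u)<u$ and $-4-v<\sigma(v)<v$ for all $\sigma\neq\id$;
\item[(b)] it has no modular embedding if $\sigma(u)<-4$ or $\sigma(v)<-4$ for some $\sigma$.
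\end{itemize}
\end{proposition}
\begin{proof}
The only non-zero $c_{ij}$ are given by $c_{13}^2=4+u$, $c_{23}^2=uv/4=4\cos^2(\pi/n)$ and $c_{24}^2=4+v$. In the basis
\[
e_1,\quad c_{13}e_3,\quad c_{13}c_{23}e_2,\quad c_{13}c_{23}c_{24}e_4
\]
the matrices $M^c(r_i)$ have entries in the ring generated by these three squares. By \eqref{eq:char}, every $\tr(\gamma^2)$ is an algebraic integer of $\QQ(u,v)$. Since $\tr(r_1r_3)^2=4+u$ and $\tr(r_2r_4)^2=4+v$, we get $K=\QQ(u,v)$. Now (a) is Theorem \ref{thm:test} and (b) is Lemma \ref{lemma:obstruction}.
\end{proof}

\begin{theorem}[Explicit counterexamples]\label{thm:explicit}
The following lattices are semi-arithmetic, satisfy \eqref{T} and have no modular embedding:
\begin{itemize}
\item[(a)] $\Gamma_n\big(8\cos(\pi/n),\,2\cos(\pi/n)\big)$ for $n=4$ and for $6\leq n<\infty$, with $K=\QQ(\cos(\pi/n))$;
\item[(b)] $\Gamma_\infty(4\sqrt2,\,2\sqrt2)$, with $K=\QQ(\sqrt2)$.
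\end{itemize}
\end{theorem}
\begin{proof}
In case (a), the embeddings $\sigma\neq\id$ send $\cos(\pi/n)$ to the numbers $\cos(j\pi/n)$ with $1<j<n$ and $j$ prime to $2n$. Thus $-u\leq\sigma(u)<u$ and $-v\leq\sigma(v)<v$. For even $n\geq4$, the choice $j=n-1$ gives $\sigma(u)=-8\cos(\pi/n)<-4$. For odd $n\geq7$, the choice $j=n-2$ gives $\sigma(u)=-8\cos(2\pi/n)<-4$.

In case (b), we have $\sigma(u)=-u<-4$ and $\sigma(v)=-v$. In both cases Proposition \ref{prop:lambert} applies.
\end{proof}

\subsection{Fixed signature}
Let $\varphi=2\cos(\pi/5)$, $k=\QQ(\sqrt5)$ and $\Ocal=\ZZ[\varphi]$. Write $x\mapsto x^{(1)}=x$ and $x\mapsto x^{(2)}$ for the two real embeddings of $k$. Put
\[
E_1=[-8.65,-6.65],\qquad E_2=[-7.4,-2.5]\cup[2.5,3.6].
\]

\begin{lemma}[Oscillating integral polynomials]\label{lemma:robinson}
For every $L>0$ there are a monic $T\in\Ocal[s]$, of some degree $D$, and a unit $\beta\in\Ocal$ with the following property for $i=1,2$. The set $E_i$ contains $D$ closed intervals with disjoint interiors, at least one in each component of $E_i$, such that at the two ends of each interval $T^{(i)}$ takes values of opposite signs and of modulus greater than $L|\beta^{(i)}|$.
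\end{lemma}
\begin{proof}
The cubic $(s+7.65)^3-\frac34(s+7.65)$ takes the values $-\frac14,\frac14,-\frac14,\frac14$ at the points $-8.65$, $-8.15$, $-7.15$, $-6.65$. The cubic $(s+6.8)(s+3.4)(s-3.2)$ has modulus greater than $22$, with signs $-,+,-,-,+$, at the points $-7.4$, $-5.2$, $-2.5$, $2.5$, $3.6$.

Since $k$ is dense in $\RR^2$, we can choose $\mu\in k$ whose conjugates $\mu_i=\mu^{(i)}$ satisfy $0.11<\mu_1<0.12$ and $10<\mu_2<11$. Note that $\theta=\sqrt{\mu_1\mu_2}>1$. Choose also a monic cubic $R\in k[s]$ whose conjugates are close to the two cubics above. Then $E_i'=\{s\in\RR\,:\,|R^{(i)}(s)|\leq2\mu_i\}$ consists of three intervals, each mapped onto $[-2\mu_i,2\mu_i]$. They lie in $E_i$ and meet all its components.

Put $C_0=1$. For $m\geq1$ define a monic $C_m\in k[s]$ of degree $3m$ by
\[
C_m=Z^m+(\mu^2/Z)^m,\qquad\text{where}\quad Z+\mu^2/Z=R.
\]
This is a rescaled Chebyshev polynomial in $R$. So $|C_m^{(i)}|\leq2\mu_i^m$ on $E_i'$, and $E_i'$ splits into $3m$ intervals at whose ends $C_m^{(i)}$ takes the two values $\pm2\mu_i^m$.

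We now make the coefficients integral. Take for $Z$ the solution of the form $s^3(1+O(1/s))$ in $k((1/s))$, so that $C_m$ is the polynomial part of $Z^m$. For $1\leq j\leq 3m$, the coefficient of $s^{3m-j}$ in $C_m$ is then the value at $m$ of a polynomial over $k$ that depends only on $j$ and vanishes at $0$. Hence, given $J$, the coefficients of $s^{3m-1},\dots,s^{3m-3J}$ lie in $\Ocal$ for all sufficiently divisible $m>J$.

Given $y_1,y_2>0$ with $y_1y_2=1$, some power $\eta$ of $\varphi$ satisfies $|\eta^{(i)}|\leq2y_i$ for $i=1,2$. Multiplying a bounded set of representatives of $k/\Ocal$ by $\eta$, we see that every class in $k/\Ocal$ has a representative $x$ with $|x^{(i)}|\leq\kappa y_i$, where $\kappa$ is an absolute constant.

For $j=3m-3J-1,\dots,0$ in turn, write $j=3q+r$ with $0\leq r\leq2$. Add to $C_m$ a term $x_js^rC_q$ that makes the coefficient of $s^j$ integral, with
\[
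|x_j^{(i)}|\leq\kappa\,(\mu_i/\theta)^{m-q}.
\]
The result is a monic $T\in\Ocal[s]$. As $|s|\leq9$ on $E_i'$, we have there
\[
|T^{(i)}-C_m^{(i)}|\leq486\,\kappa\,\mu_i^m\sum_{l>J}\theta^{-l}.
\]
Fix $J$ so that the right-hand side is at most $\mu_i^m$. Then $T^{(i)}$ has opposite signs and modulus at least $\mu_i^m$ at the ends of each of the $3m$ intervals. Finally take a unit $\beta$ with $|\beta^{(i)}|\leq2(\mu_i/\theta)^m$, and $m$ so large that $\theta^m>2L$.
\end{proof}

\begin{theorem}[Infinitely many counterexamples of one signature]\label{thm:infinite}
There are semi-arithmetic lattices of signature $(2,2,2,5)$ that satisfy \eqref{T}, have no modular embedding, and have invariant trace field of arbitrarily large degree.
\end{theorem}
\begin{proof}
Put $a=2\varphi=3.236\ldots$ and $N=a^2=16\cos^2(\pi/5)$, so that $N^{(1)}=10.472\ldots$ and $N^{(2)}=1.527\ldots$. Fix $0<\e<0.01$.

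On $E_i$ we have $s^2>4N^{(i)}$. So every $s\in E_i$ has two distinct real preimages under $t\mapsto t+N^{(i)}/t$. Choose $L$ such that $L\,|t-N^{(i)}/t|>1$ at all these preimages and, for $i=1$, also at $t=a(1+\e)^{\pm1}$. Take $T$ and $\beta$ as in Lemma \ref{lemma:robinson} and put
\[
F(t)=(t-N/t)\,T(t+N/t)-\beta.
\]
Both $t^{D+1}F(t)$ and $-t^{D+1}F(N/t)$ are monic polynomials of degree $2D+2$ over $\Ocal$. Hence $t$ and $N/t$ are algebraic integers for every root $t$ of $F$.

We locate all the roots of $F^{(i)}$. Over an end of one of the $D$ intervals of the lemma, $F^{(i)}$ has the sign of $(t-N^{(i)}/t)\,T^{(i)}(t+N^{(i)}/t)$.
\begin{itemize}
\item[(i)] Each of the $D$ intervals has two preimages, and $F^{(i)}$ changes sign on each. This gives $2D$ roots.
\item[(ii)] In each component of $E_i$, take the end of an interval that is nearest to $0$. At its two preimages $t-N^{(i)}/t$ has opposite signs, so there is a new root between them. This gives one root for $i=1$ and two for $i=2$.
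\item[(iii)] Let $i=1$. All roots of $T$ lie to the left of the rightmost end. So $|T(s)|>L|\beta|$ for $s>0$, and $F$ has a root $u$ between $a/(1+\e)$ and $a(1+\e)$.
\end{itemize}
This accounts for all $2D+2$ roots, for both values of $i$. For the roots $t$ of types (i) and (ii), both $t$ and $N^{(i)}/t$ lie in $(-7.2,\,3.2)$, because
\[
7.2+\frac{N^{(1)}}{7.2}>8.65,\qquad 7.2+\frac{N^{(2)}}{7.2}>7.4,\qquad 3.2+\frac{N^{(2)}}{3.2}>3.6.
\]

Put $v=N/u$. Then $u$ and $v$ are totally real algebraic integers greater than $3.2$, and $K=\QQ(u,v)=k(u)$. Every $\sigma\neq\id$ sends $u$ to a root of type (i) or (ii). So $\Gamma_5(u,v)$ satisfies \eqref{T} by Proposition \ref{prop:lambert}(a).

Since $F(a)=-\beta$, we have $u\neq a$. Letting $\e\to0$ therefore gives infinitely many algebraic integers $u$. All their conjugates lie in a fixed bounded set, so their degrees are unbounded.

If $[K:k]\geq3$, some $\sigma$ fixing $k$ sends $u$ to a root of type (i). Then $\sigma(u)+\sigma(v)\leq-6.65$, and
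\[
(4+\sigma(u))(4+\sigma(v))\leq16-4\cdot6.65+N<0.
\]
By Proposition \ref{prop:lambert}(b), the group $\Gamma_5(u,v)$ has no modular embedding.
\end{proof}

\subsection{Low genus}\label{sec:genus}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Map the groups of signature $(2,2,2,4)$ and $(2,2,2,5)$ onto the dihedral groups of order $8$ and $20$. To do so, send the three standard involutions to the central involution and to two generating reflections. The product of their images has order $4$ and $5$ respectively. The kernels are thus torsion-free, of Euler characteristic $-2$ and $-6$. So (a) and (c) follow from Theorems \ref{thm:explicit}(a) and \ref{thm:infinite}.

The group of Theorem \ref{thm:explicit}(b) contains parabolic elements, so $A\cong M_2(K)$. As its traces are integral, a finite index subgroup is conjugate into $\PSL_2(\ZZ[\sqrt2])$. Lattice Veech groups have modular embeddings \cite{Mo}, which gives (b).
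\end{proof}

\section{Lyapunov exponent and Euler number}\label{sec:lyap}

Let $X=\Gamma\backslash\HH$ be a closed hyperbolic surface and let $\rho:\Gamma\to\PSL_2(\RR)\cong\Aut(\DD)$ be non-elementary. Choose a smooth equivariant map $f:\HH\to\DD$, and let $\omega$ be the area form of $\DD$. The \emph{Euler number} and the \emph{Lyapunov exponent} of $\rho$ are
\[
\Eu(\rho)=\frac1{2\pi}\int_Xf^*\omega,\qquad
\lambda(\rho)=\lim_{R\to\infty}\frac1R\Av_{(x,\xi)\in T^1X}\ d\big(f(x),f(\exp_x(R\xi))\big).
\]
The limit exists by subadditivity. Neither number depends on $f$. Both $\lambda(\rho)$ and $\Eu(\rho)/\chi(X)$ are unchanged by passing to a finite cover.

\begin{theorem}[Lyapunov exponent and Euler number]\label{thm:lyap}
We have $\lambda(\rho)\geq|\Eu(\rho)/\chi(X)|$. Equality holds if and only if there is a $\rho$-equivariant holomorphic or antiholomorphic map $\HH\to\DD$.
\end{theorem}

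\begin{corollary}[Criterion for a modular embedding]\label{cor:criterion}
Let $\Gamma$ be a cocompact semi-arithmetic lattice and let $X$ be the quotient of $\HH$ by a torsion-free finite index subgroup of $\Gamma^{(2)}$. Then $\Gamma$ has a modular embedding if and only if $\lambda(\rho_\sigma)=|\Eu(\rho_\sigma)/\chi(X)|$ for every split $\sigma$.
\end{corollary}

The corollary is immediate from the theorem. To prove the theorem, we express $\lambda$ and $\Eu$ as the energy and the symplectic area of one harmonic map to a flat target.

\subsection{The disk inside a Hilbert space}
Let $\Dcal$ be the Dirichlet space of functions $h=\sum_{k\geq 0} a_kw^k$ on $\DD$ with $|a_0|^2+\sum k|a_k|^2<\infty$. Let $\Acal$ (resp. $\Vcal$) be the set of continuous linear functionals $\Lambda$ on $\Dcal$ with $\Lambda(1)=1$ (resp. $\Lambda(1)=0$). Then $\Acal$ is an affine space over the complex Hilbert space $\Vcal$, whose norm and symplectic form are
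\[
\|\Lambda\|^2=\sum_{k\geq1}\frac{|\Lambda(w^k)|^2}{k},\qquad\Omega(\Lambda,\Lambda')=\mathrm{Re}\langle i\Lambda,\Lambda'\rangle.
\]
The group $\Aut(\DD)$ acts by $(g\Lambda)(h)=\Lambda(h\circ g)$. Via $h\mapsto dh$, the space $\Vcal$ is dual to the space of square-integrable holomorphic $1$-forms on $\DD$. So the action is unitary on $\Vcal$ and isometric on $\Acal$.

Let $\Psi:\DD\to\Acal$ send a point to the evaluation at that point. This map is holomorphic and equivariant.

\begin{lemma}[Properties of the embedding]\label{lemma:hilbert}
The following hold.
\begin{itemize}
\item[(a)] $\|\Psi(w)-\Psi(w')\|^2=2\log\cosh(d(w,w')/2)$ and $\Psi^*\Omega=\omega/4$.
\item[(b)] If $g_n\to\infty$ in $\Aut(\DD)$, then $g_n\Lambda\to0$ weakly for every $\Lambda\in\Vcal$.
\item[(c)] There are $\gamma_1,\gamma_2\in\Gamma$ and $C>0$ with $\|\Lambda\|\leq C\max_j\|\rho(\gamma_j)\Lambda-\Lambda\|$ for all $\Lambda\in\Vcal$.
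\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from the identities
\[
\sum_{k\geq1}\frac{|w^k-w'^k|^2}{k}=\log\frac{|1-\overline ww'|^2}{(1-|w|^2)(1-|w'|^2)},\qquad
\sum_{k\geq1}k|w|^{2k-2}=\frac1{(1-|w|^2)^2}.
\]
It suffices to check (b) and (c) on the space of all square-integrable $1$-forms on $\DD$. There (b) holds because compactly supported forms are dense and the action on $\DD$ is proper. For (c), choose $\rho(\gamma_1),\rho(\gamma_2)$ generating a Schottky group. The space of forms is then a multiple of the regular representation of a free group of rank $2$, which has no almost invariant vectors.
\end{proof}

\subsection{The harmonic map}

\begin{lemma}[Existence of a harmonic map]\label{lemma:harmonic}
There is a smooth $\rho$-equivariant harmonic map $U:\HH\to\Acal$ with values in the closed convex hull $\Ccal$ of $\Psi(\DD)$.
\end{lemma}
\begin{proof}
Equivariant maps have the form $\Psi\circ f+s$, where $s$ is a section of the flat unitary bundle on $X$ with fiber $\Vcal$. Take a ball in $\HH$ that contains a fundamental domain and its translates by $\gamma_1$ and $\gamma_2$. Let $\overline s$ be the mean of $s$ on this ball.

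By the Poincar\'e inequality, the $L^2$-norm of $s-\overline s$ on the ball is $O(\|ds\|_{L^2(X)})$. By equivariance, so is $\|\rho(\gamma_j)\overline s-\overline s\|$. Lemma \ref{lemma:hilbert}(c) then gives $\|s\|_{L^2(X)}\leq C'\|ds\|_{L^2(X)}$.

Thus the energy is coercive and strictly convex on sections of Sobolev class $H^1$, and it has a unique minimizer $U$. This map is harmonic, and so smooth. The nearest-point projection onto $\Ccal$ is equivariant and $1$-Lipschitz, so it does not increase the energy. By uniqueness, $U$ takes values in $\Ccal$.
\end{proof}

From now on $s=U-\Psi\circ f$. Its norm is bounded because $X$ is compact. Let $U_1,U_2$ be the derivatives of $U$ along a positive orthonormal frame, so that $\|dU\|^2=\|U_1\|^2+\|U_2\|^2$.

\begin{proposition}[Energy and area]\label{prop:energy}
We have
\[
\lambda(\rho)=2\Av_X\|dU\|^2,\qquad\frac{\Eu(\rho)}{|\chi(X)|}=4\Av_X\Omega(U_1,U_2).
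\]
\end{proposition}
\begin{proof}
Let $m(R)$ be the average over $T^1X$ of $\|U(\exp_x(R\xi))-U(x)\|^2$. Since $U$ is harmonic, the Laplacian of $y\mapsto\|U(y)-U(x)\|^2$ is $2\|dU\|^2$. Apply Green's formula on the disk of center $x$ and radius $R$, and average over $x\in X$. The ratio of area to perimeter of the disk is $\tanh(R/2)$, so
\[
m'(R)=2\tanh(R/2)\,\Av_X\|dU\|^2.
\]
Let $m_0(R)$ be defined in the same way with $\Psi\circ f$ in place of $U$. Then $|\sqrt m-\sqrt{m_0}|\leq2\sup\|s\|$. Also $m_0(R)/R\to\lambda(\rho)$ by Lemma \ref{lemma:hilbert}(a), since $2\log\cosh(d/2)=d+O(1)$. This proves the first formula.

The difference $U^*\Omega-(\Psi\circ f)^*\Omega$ is the differential of the $\Gamma$-invariant $1$-form $\frac12\Omega\big(s,dU+d(\Psi\circ f)\big)$. Hence $\int_XU^*\Omega=\frac14\int_Xf^*\omega$. Dividing by the area $2\pi|\chi(X)|$ gives the second formula.
\end{proof}

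\subsection{The equality case}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
By Proposition \ref{prop:energy},
\[
\lambda(\rho)\mp\frac{\Eu(\rho)}{|\chi(X)|}=2\Av_X\|U_2\mp iU_1\|^2.
\]
This proves the inequality, and shows that equality holds exactly when $U$ is holomorphic or antiholomorphic. If $f$ can be chosen holomorphic or antiholomorphic, then $\Psi\circ f$ is harmonic. So we can take $U=\Psi\circ f$, and equality holds.

Conversely, suppose that $U$ is holomorphic; the antiholomorphic case is identical. Define $F(z)=U(z)(\id)$, the value of the functional $U(z)$ on the identity function of $\DD$. Then $F$ is holomorphic, and $|F|\leq1$ because $U$ takes values in $\Ccal$. We claim that $F$ is equivariant.

Fix $\gamma\in\Gamma$. View $g=\rho(\gamma)$ as an element of $\Dcal$, holomorphic near $\overline\DD$. Equivariance of $U$ gives $F(\gamma z)=U(z)(g)$. So the bounded holomorphic function $G(z)=F(\gamma z)-g(F(z))$ satisfies
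\begin{equation}\label{eq:G}
G(z)=g(f(z))+s(z)(g)-g\big(f(z)+s(z)(\id)\big).
\end{equation}

By ergodicity of the geodesic flow, almost every ray from a fixed point of $\HH$ is dense in $T^1X$. Choose $\delta\in\Gamma$ with $\rho(\delta)$ hyperbolic. A dense ray follows the closed geodesic of $\delta$ for arbitrarily long times, so $f$ is unbounded along it.

On such a ray take points $z_n$ with $|f(z_n)|\to1$. Write $z_n=\delta_ny_n$, with $\delta_n\in\Gamma$ and with $y_n$ in a compact set. After passing to a subsequence, $y_n$ converges. Then $\rho(\delta_n)\to\infty$, and $s(z_n)=\rho(\delta_n)s(y_n)\to0$ weakly by Lemma \ref{lemma:hilbert}(b). By \eqref{eq:G} and the uniform continuity of $g$ on $\overline\DD$, we get $G(z_n)\to0$.

By Fatou's theorem $G$ has radial limits almost everywhere, and we have just shown that they vanish. So $G=0$, which proves the claim. Finally, $F$ is not constant because $\rho$ fixes no point of $\overline\DD$. Hence $F$ takes values in $\DD$.
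\end{proof}

\subsubsection{Questions}
Theorem \ref{thm:lyap} is proved here only for closed surfaces.

\begin{question}
Does Corollary \ref{cor:criterion} extend to lattices with cusps, using the relative Euler number?
\end{question}

In the cocompact examples of Section \ref{sec:examples}, the conjugate detected by Lemma \ref{lemma:obstruction} has Euler number zero. Indeed, the equivariant maps $f$ and $g^{-1}\circ f\circ\gamma$ have opposite total areas.

\begin{question}
Is there a cocompact counterexample to Problem \ref{pb} all of whose unbounded conjugates have non-zero Euler number?
\end{question}

\end{document}
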